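\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restate_convex}{Theorem \ref{convex_thm}}
\newtheorem*{restate_grace}{Theorem \ref{grace_thm}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{A Cyclic Grace Theorem and the Atiyah-Sutcliffe Inequality for Convex Polygons}
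\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    In 2000, Atiyah attached $n$ binary forms of degree $n-1$ to any $n$ distinct points of three-dimensional space, and conjectured that they are linearly independent. Atiyah and Sutcliffe then conjectured that the normalized determinant of these forms has modulus at least one. We prove both statements for the vertices of every convex polygon, in the Euclidean and in the hyperbolic plane. Among strictly convex polygons with five or more vertices, they were known only for regular ones. The proof treats the determinant as an $\SL_2$-invariant map which carries information about the location of roots. Its core is a sharp Grace-type theorem for real-rooted forms whose roots advance once around the projective line.
\end{abstract}

\section{Introduction}

In 1997, Berry and Robbins \cite{BR} were led by the spin-statistics theorem to ask for a continuous, permutation-equivariant map from configurations of $n$ distinct points in $\R^3$ to the flag manifold. Atiyah \cite{A1,A2} proposed an elementary candidate. Given points $\bx_1,\ldots,\bx_n$, the ray from $\bx_i$ through $\bx_j$ ends at a point of the sphere at infinity, which we identify with $\CP^1$. Let $u_{ij}$ be a nonzero linear form in $x,y$ vanishing at that point, and let $p_i := \prod_{j \neq i} u_{ij}$. The candidate map is defined exactly when $p_1,\ldots,p_n$ are linearly independent. The same construction makes sense in hyperbolic space.

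Atiyah and Sutcliffe \cite{AS} measured this independence by the normalized determinant
\begin{equation}\label{D_def}
    D(\bx_1,\ldots,\bx_n) := \frac{\det(p_1,\ldots,p_n)}{\prod_{i<j} \det(u_{ij},u_{ji})},
\end{equation}
where determinants are taken in the monomial basis. Collinear points give $D = 1$. Their first conjecture, which is Atiyah's, says that $D \neq 0$, and their second says that $|D| \geq 1$. Convex polygons have served as a test case for both \cite{MP,Mal19,BK}, and this gives the two problems we consider.

\begin{problem}
    Show that $D \neq 0$ for the vertices of every Euclidean or hyperbolic convex polygon.
\end{problem}

\begin{problem}
    Show that $|D| \geq 1$ for the vertices of every Euclidean or hyperbolic convex polygon.
\end{problem}

For four Euclidean points in any position, the first conjecture was proven by Eastwood and Norbury \cite{EN} (see also \cite{Mal22}), and the second by Bou Khuzam and Johnson \cite{BKJ} with the aid of a computer. Results for larger $n$ concern families in which the determinant can be evaluated: points which are almost all collinear, and configurations with dihedral symmetry \cite{D1,D2,SU}. A Minkowski space variant of the conjecture was recently disproved by Liu \cite{Liu}. The results closest to ours are the following.

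\begin{theorem}[\DJ okovi\'c, Mazur-Petrenko, Malkoun]\label{known_thm}
    The inequality $|D| \geq 1$ holds for:
    \begin{enumerate}[label=(\alph*)]
        \item $n$ Euclidean points of which $n-1$ are collinear \cite{D1};
        \item the vertices of a regular Euclidean $n$-gon, or of a convex Euclidean quadrilateral \cite{MP};
        \item the vertices of a convex hyperbolic quadrilateral \cite{Mal19}.
    \end{enumerate}
\end{theorem}

Malkoun \cite{Mal19} also used convex position to bound a different, ``star-based'' determinant for all $n$. For $D$ itself, to our knowledge, Problem 1 was open for every $n \geq 5$, even for polygons inscribed in a circle. In this paper we solve both problems. We say that distinct coplanar points are in \emph{convex position} if none of them lies in the interior of their convex hull, the interior being taken in the plane.

\begin{restate_convex}
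    Let $\bx_1,\ldots,\bx_n$ be coplanar points in convex position in Euclidean or hyperbolic three-space. Then $D(\bx_1,\ldots,\bx_n)$ is real and at least $1$. If $n \geq 3$ and no three of the points are collinear, then it is greater than $1$.
\end{restate_convex}

This improves on the earlier results in three ways.

\begin{enumerate}
    \item \emph{The number of points is arbitrary, and no symmetry is assumed.} The theorem covers a nonempty open set of planar configurations for every $n$. All of Theorem \ref{known_thm} is a special case, and no computer calculation is involved.

    \item \emph{Both geometries are handled at once.} The only geometric input is the order in which the rays reach the circle at infinity.

    \item \emph{The bound is sharp.} Collinear configurations are limits of strictly convex ones, so the constant $1$ cannot be raised for any $n$.
\end{enumerate}

We make no claim about configurations which are not in convex position. Nor do we address the third conjecture of \cite{AS}, which compares $D$ with its values on subconfigurations.

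\subsubsection*{The Main Idea}

Our approach comes from Leake's account \cite{Leake} of the Borcea-Br\"and\'en theory. Its organizing principle is that $\SL_2$-invariant maps between spaces of binary forms carry information about the location of roots. The model is the apolarity form, for which the information is Grace's theorem \cite{Grace}: if two nonzero forms are apolar, then a closed disc of $\CP^1$ containing all the roots of one contains a root of the other. Invariance is what lets one move any convenient point, the pole, to infinity and then argue by convexity.

The determinant of $n$ forms of degree $n-1$ is another invariant map, and it vanishes exactly when some nonzero form is apolar to all of them. If the roots of the $p_i$ lay in $n$ disjoint discs, Grace's theorem would give such a form $n$ roots, which is one too many. For a Euclidean convex polygon, however, the roots of $p_i$ span an arc equal to the interior angle at $\bx_i$. These arcs have total length $(n-2)\pi$, so they must overlap once $n \geq 5$.

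What replaces disjointness is order: the roots of $p_{i+1}$ are at least one place ahead of those of $p_i$. We transfer this information through a third invariant map, the Bezoutian. With a pole placed outside the roots of two consecutive forms, it returns a positive combination of forms of lower degree whose roots lie in between. When one pole serves all the forms, induction on degree shows that the determinant is positive.

Usually no such pole exists, since the arcs cover the circle. Each consecutive pair still has a pole of its own, and by invariance we may use all of these poles in the same argument. We start with all roots on a short arc and spread them around the circle. At a first zero of a determinant, the local poles let us simplify the forms one at a time while keeping a determinant equal to zero. We end at a determinant which is visibly nonzero.

\subsubsection*{A Cyclic Grace Theorem}

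The result behind Theorem \ref{convex_thm} makes no reference to geometry. For $\theta \in \R$, let $\ell_\theta := x\cos\frac{\theta}{2} + y\sin\frac{\theta}{2}$.

\begin{restate_grace}
    Fix $n \geq 3$. For integers $i < j < i+n$, let $t_{ij}$ be real numbers, weakly increasing in each index, with $t_{i+n,j+n} = t_{ij} + 2\pi$. Let $p_i := \prod_{j=i+1}^{i+n-1} \ell_{t_{ij}}$. Then
    \[
        \det(p_1,\ldots,p_n) \;\geq\; \prod_{1 \leq i < j \leq n} \sin\frac{t_{j,i+n} - t_{ij}}{2} \;\geq\; 0.
    \]
    The first inequality is strict if $t_{ij}$ is strictly increasing in each index.
\end{restate_grace}

To pass from positivity to this bound, we show that the logarithm of the determinant has a nonnegative mixed second derivative in any two roots which belong to different forms. This lets us compare the determinant with one that factors completely.

Several ingredients are classical. Telescoping products of linear factors, and the bases of Lemma \ref{run_lemma}, are standard in the theory of polar forms and splines \cite{Ram}. Propagating the vanishing of a minor is a familiar device in total positivity \cite{Kar}. Corollary \ref{four_cor} uses the usual passage from mixed derivatives to supermodularity \cite{Top}.

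\subsubsection*{A Roadmap}

In \S\ref{prelim_sect}, we fix notation and define the order on root sets. In \S\ref{arc_sect}, we prove the Bezoutian identity and treat roots which lie on an arc. In \S\ref{circle_sect}, we carry out the deformation around the circle. In \S\ref{grace_sect}, we prove the cyclic Grace theorem. In \S\ref{convex_sect}, we apply it to convex polygons.

\section{Preliminaries}\label{prelim_sect}

We first collect the invariant constructions we need, and then describe the arrangements of roots to which they will be applied.

\subsection{Notation}

Let $V(d)$ be the space of real binary forms of degree $d$, with ordered basis $x^d, x^{d-1}y, \ldots, y^d$. The determinant of $d+1$ forms of degree $d$ is that of their coefficient matrix in this basis. A linear substitution $\phi \in \GL_2$ multiplies it by $(\det\phi)^{d(d+1)/2}$. In particular, it is $\SL_2$-invariant.

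The root of $\ell_\theta$ travels once around $\RP^1$ as $\theta$ increases by $2\pi$, and $\ell_{\theta+2\pi} = -\ell_\theta$. Adding a constant to all angles is the action of a rotation in $\SL_2(\R)$. For $p \in V(d)$ and $s,t,\zeta \in \R$, we write
\[
    [s,t] := \det(\ell_s,\ell_t) = \sin\tfrac{t-s}{2}, \qquad p(\zeta) := p\left(\sin\tfrac{\zeta}{2}, -\cos\tfrac{\zeta}{2}\right).
\]
Thus $\ell_t(\zeta) = [t,\zeta]$, and $[s,t] > 0$ when $s < t < s+2\pi$. Any three linear forms satisfy
\begin{equation}\label{three_term}
    [a,c]\,\ell_b = [b,c]\,\ell_a + [a,b]\,\ell_c.
\end{equation}

The \emph{apolarity form} is $\langle f,g \rangle := \sum_k (-1)^k \binom{d}{k}^{-1} f_k g_{d-k}$, where $f_k, g_k$ are the coefficients of $f,g$. It is nondegenerate and $\SL_2$-invariant. Hence $d+1$ forms of degree $d$ are dependent if and only if some nonzero $f$ is \emph{apolar} to all of them, meaning that it pairs to zero with each.

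\subsection{Rows, Chains, and Arrays}

A \emph{row} of size $d$ is a tuple $T = (T(1) \leq \cdots \leq T(d))$ of real numbers. Its form is $p_T := \prod_k \ell_{T(k)}$. Inequalities $T \leq T'$ and $T < T'$ between rows are meant entrywise, and a row with distinct entries is identified with a set.

\begin{definition}
    We write $T \prec T'$ if $T \leq T'$ and $T(k+1) \leq T'(k)$ for $1 \leq k < d$. A \emph{chain} is a sequence of rows with $T_i \prec T_{i+1}$ for all $i$. It is \emph{strict} if each row has distinct entries and consecutive rows are different.
\end{definition}

The relation $T \prec T'$ persists when $T$ is decreased or $T'$ is increased, so it is transitive. In a strict chain we have $T_i < T_{i+1}$, and every subsequence is again a strict chain. Iterating $T_i(k) \leq T_{i+1}(\max(k-1,1))$ shows that in any chain,
\begin{equation}\label{monotone}
    T_i(k) \leq T_{i'}(k') \qquad \text{whenever } i \leq i' \text{ and } i+k \leq i'+k'.
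\end{equation}
This inequality is strict if the chain is strict and $i+k < i'+k'$.

\begin{definition}
    Fix $n \geq 3$ and $d := n-1$. An \emph{array} is a family $t = (t_{ij})$ of real numbers, indexed by integers $i < j < i+n$, which is weakly increasing in each index and satisfies $t_{i+n,j+n} = t_{ij}+2\pi$. It is \emph{strict} if it is strictly increasing in $j$, and \emph{interior} if it is strictly increasing in both indices.
\end{definition}

Equivalently, the rows $T_i := (t_{i,i+1},\ldots,t_{i,i+d})$ form a chain with $T_{i+n} = T_i + 2\pi$, and the array is strict when this chain is. We call $j$ the \emph{column} of $t_{ij}$. Any change to an array is understood to be repeated periodically. With the entries of $n$ consecutive rows as coordinates, the arrays form a closed convex subset of $\R^{n(n-1)}$. The interior arrays, such as $t_{ij} = (i+j)\pi/n$, form an open set which is dense in it.

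Writing $p_i := p_{T_i}$, we define
\[
    \Delta(t) := \det(p_1,\ldots,p_n), \qquad N(t) := \prod_{1 \leq i < j \leq n} [t_{ij}, t_{j,i+n}].
\]
Since $p_{i+n} = (-1)^d p_i$, we have $\Delta(t) = \det(p_{h+1},\ldots,p_{h+n})$ for every $h \in \Z$. By \eqref{monotone},
\begin{equation}\label{opposite}
    t_{ij} \leq t_{j,i+n} \leq t_{i+n,j+n} = t_{ij} + 2\pi,
\end{equation}
with strict inequalities for strict arrays. So $N(t) \geq 0$, and $N(t) > 0$ when $t$ is strict.

\section{Roots on an Arc}\label{arc_sect}

This section contains the arguments which use a single pole. We compare two consecutive rows, deduce positivity for chains which do not cover the circle, and then describe the simplest chains.

\subsection{The Bezoutian}

Given rows $T \prec T'$ of size $d$, a set $S$ of size $d-1$ lies \emph{between} them if $T(k+1) \leq S(k) \leq T'(k)$ for all $k$.The Bezoutian of $p,q \in V(d)$ at the pole $\zeta$ is the form $(p(\zeta)q - q(\zeta)p)/\ell_\zeta \in V(d-1)$. Under the apolarity form, multiplication by $\ell_\zeta$ is adjoint, up to a scalar, to the polar derivative with pole $\zeta$. The next result therefore plays the part that Laguerre's theorem plays in the proof of Grace's theorem.

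\begin{lemma}[Bezoutian Lemma]\label{bezout_lemma}
    Let $T \prec T'$ be a strict chain, and let $T'(d) < \zeta < T(1) + 2\pi$. Then
    \[
        \frac{p_{T'}}{p_{T'}(\zeta)} - \frac{p_T}{p_T(\zeta)} = \ell_\zeta \sum_{k=1}^r w_k\, p_{S_k},
    \]
    where $r \geq 1$, each $w_k > 0$, each $S_k \subset T \cup T'$ lies between $T$ and $T'$, and $S_1 = T \setminus \{T(1)\}$.
\end{lemma}
\begin{proof}
    Write $T \setminus T' = \{a_1 < \cdots < a_r\}$ and $T' \setminus T = \{b_1 < \cdots < b_r\}$. Then $a_1 = T(1)$ and $b_r = T'(d) > a_r$. For $T(1) \leq u < T'(d)$, the relation $T \prec T'$ implies that $T$ has more elements in $(-\infty,u]$ than $T'$ does. This remains true after the common elements are discarded. Taking $u = b_k$ gives $a_{k+1} \leq b_k$ for $k < r$. In particular $a_k < b_k$ for all $k$.

    Set $e_s := \ell_s/[s,\zeta]$. By \eqref{three_term},
    \[
        e_{b_k} - e_{a_k} = \frac{[a_k,b_k]}{[a_k,\zeta]\,[b_k,\zeta]}\,\ell_\zeta,
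    \]
    and all three brackets are positive. Now turn $\prod_{s \in T} e_s$ into $\prod_{s \in T'} e_s$ by exchanging $a_k$ for $b_k$, for $k = 1,\ldots,r$ in turn. Adding up the differences gives the formula, with
    \[
        S_k := (T \cap T') \cup \{b_1,\ldots,b_{k-1}\} \cup \{a_{k+1},\ldots,a_r\}.
    \]
    Since $a_{k+1} \leq b_k$, we have $S_1 \leq S_2 \leq \cdots \leq S_r$. Finally, $S_1 = T \setminus \{T(1)\}$ and $S_r = T' \setminus \{T'(d)\}$, so every $S_k$ lies between $T$ and $T'$.
\end{proof}

\begin{proposition}\label{arc_prop}
    Let $T_0 \prec \cdots \prec T_d$ be a strict chain of rows of size $d \geq 1$, with all entries in an interval of length less than $2\pi$. Then $\det(p_{T_0},\ldots,p_{T_d}) > 0$.
\end{proposition}
\begin{proof}
    For $d = 1$ the determinant is $[T_0(1),T_1(1)] > 0$. Let $d \geq 2$. By invariance, we may assume the entries lie in $(-\pi,\pi)$, and we take the pole $\zeta = \pi$. Then $\ell_\zeta = y$, and $p_{T_i}(\zeta) > 0$ is the coefficient of $x^d$ in $p_{T_i}$.

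    Divide each form by this coefficient, subtract each from the next, and expand along the coefficient of $x^d$. By Lemma \ref{bezout_lemma} and multilinearity, we obtain a nonempty positive combination of determinants $\det(p_{R_0},\ldots,p_{R_{d-1}})$, where the set $R_i$ lies between $T_i$ and $T_{i+1}$. These sets satisfy
    \[
        R_i(k) \leq T_{i+1}(k) < T_{i+1}(k+1) \leq R_{i+1}(k), \qquad R_i(k+1) \leq T_{i+1}(k+1) \leq R_{i+1}(k).
    \]
    So they form a strict chain in the same interval, and induction on $d$ applies.
\end{proof}

\subsection{Runs}

From now on $d \geq 2$. A strict chain is a \emph{run} if each row is obtained from the preceding one by deleting its first entry and appending a new last entry.

\begin{lemma}\label{run_lemma}
    Let $R_1 \prec \cdots \prec R_m$ be a run with $1 \leq m \leq d+1$, and suppose $R_{k+1}(d) < R_k(1) + 2\pi$ for all $k < m$. Let $P$ consist of the last $d+1-m$ entries of $R_1$, which are also the first $d+1-m$ entries of $R_m$. Then $p_{R_1},\ldots,p_{R_m}$ is a basis of $p_P \cdot V(m-1)$.
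\end{lemma}
\begin{proof}
    All $m$ forms lie in this $m$-dimensional space. Write $R_k = (s_k,\ldots,s_{k+d-1})$. For $2 \leq k \leq m$, the forms $p_{R_1},\ldots,p_{R_{k-1}}$ vanish at $s_{k-1}$. The form $p_{R_k}$ does not, as $R_k \subset (s_{k-1},s_{k-1}+2\pi)$. So the forms are independent.
\end{proof}

We will build runs by means of the following replacements. Let $T \prec T'$ be consecutive rows of a strict chain, and let $S$ lie between them. Then $T(1) < S(1)$ and $S(d-1) < T'(d)$, and
\begin{equation}\label{replace}
    T \;\leq\; \{T(1)\} \cup S \;\prec\; T', \qquad\qquad T \;\prec\; S \cup \{T'(d)\} \;\leq\; T'.
\end{equation}
Hence we still have a strict chain if we replace $T$ by $\{T(1)\} \cup S$, or instead replace $T'$ by $S \cup \{T'(d)\}$.

\begin{definition}
    To \emph{push $T$ forward} is to replace it by $(T(1),T'(1),\ldots,T'(d-1))$. To \emph{pull $T'$ back} is to replace it by $(T(2),\ldots,T(d),T'(d))$.
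\end{definition}

Both operations are cases of \eqref{replace}, and each turns the pair into a run.

\section{Roots Around the Circle}\label{circle_sect}

We now remove the assumption that the roots lie on an arc. Fix $n \geq 3$ and $d = n-1$. We work with one row more than a determinant needs, because the linear relation among $n+1$ forms supplies signs that we will use. For a chain $\bT = (T_0,\ldots,T_n)$ of rows of size $d$, write $p_k := p_{T_k}$ and define its \emph{minors}
\[
    \tau_\alpha = \tau_\alpha(\bT) := \det(p_0,\ldots,p_{\alpha-1},p_{\alpha+1},\ldots,p_n), \qquad 0 \leq \alpha \leq n.
\]
By Cramer's rule,
\begin{equation}\label{cramer}
    \sum_{k=0}^n (-1)^k \tau_k\, p_k = 0.
\end{equation}

\begin{theorem}\label{circle_thm}
    If $T_0 \prec \cdots \prec T_n$ and $T_n \leq T_0 + 2\pi$, then $\tau_\alpha \geq 0$ for all $\alpha$.
\end{theorem}

The entries of such a chain may fill an interval of length close to $4\pi$, so this goes well beyond Proposition \ref{arc_prop}. The hypothesis on $T_n$ is needed, as the following shows.

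\begin{example}\label{constant_ex}
    For constant rows, the Vandermonde formula gives
    \[
        \det(\ell_{s_1}^d,\ldots,\ell_{s_n}^d) = \prod_{k=0}^d \binom{d}{k} \cdot \prod_{i<j} [s_i,s_j].
    \]
    Let $T_i = (s_i,\ldots,s_i)$ with $s_0 < \cdots < s_{n-1} < s_0 + 2\pi < s_n < s_1 + 2\pi$. The only negative bracket is $[s_0,s_n]$, and so $\tau_1 < 0$.
\end{example}

\subsection{The Deformation}

Replacing $T_i(k)$ by $(1-\epsilon)T_i(k) + \epsilon(i+k)\pi/n$ produces a strict chain with $T_n < T_0+2\pi$. So it suffices to prove Theorem \ref{circle_thm} for such a chain, and we fix one. After a rotation, its distinct entries are $0 = \theta_1^* < \cdots < \theta_K^*$. Here $\theta_K^* < 4\pi$, since $T_n(d) < T_0(d) + 2\pi$ and $T_0(d) \leq T_n(1) < T_0(1) + 2\pi$. Let $T_i^* \subset \{1,\ldots,K\}$ be the set of labels of the entries of $T_i$.

\begin{definition}
    A \emph{pattern} is a strict chain $\bT = (T_0,\ldots,T_n)$ of $d$-element subsets of $\{1,\ldots,K\}$ with $T_0 \geq T_0^*$ and $T_n \leq T_n^*$. The \emph{parameter space} $\Theta$ consists of all $\theta \in (-4\pi,4\pi)^K$ such that
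    \[
        \theta_1 < \cdots < \theta_K \qquad \text{and} \qquad \theta_{T_n^*(k)} < \theta_{T_0^*(k)} + 2\pi \quad \text{for } 1 \leq k \leq d.
    \]
\end{definition}

There are finitely many patterns, and the replacements \eqref{replace} take patterns to patterns. For $0 \leq i < n$, we write $\sigma_i\bT$ for the pattern obtained by pulling $T_{i+1}$ back.

The set $\Theta$ is open and convex, and it contains $\epsilon\theta^*$ for $0 < \epsilon \leq 1$. Given $\theta \in \Theta$, substituting $\theta_a$ for each label $a$ turns every pattern into a strict chain with $T_n < T_0+2\pi$. We keep the same letters for this chain, and regard its forms and minors as functions of $\theta$. By Proposition \ref{arc_prop},
\begin{equation}\label{start}
    \text{all minors of all patterns are positive on the nonempty open set } \{\theta \in \Theta : \theta_K - \theta_1 < 2\pi\}.
\end{equation}
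Throughout $\Theta$, each pair of consecutive rows admits a pole as in Lemma \ref{bezout_lemma}. Indeed, for $0 \leq i < n$ and $k = \max(i,1)$, inequality \eqref{monotone} gives
\begin{equation}\label{local_pole}
    T_{i+1}(d) \leq T_n(k) < T_0(k) + 2\pi \leq T_i(1) + 2\pi.
\end{equation}

We need three lemmas. The first exhibits minors which never vanish.

\begin{lemma}\label{two_runs_lemma}
    Fix a pattern $\bT$ and an index $\alpha$. Suppose the rows before $T_\alpha$ form a run, and so do the rows after $T_\alpha$, where either list may be empty. Then $\tau_\alpha \neq 0$ everywhere on $\Theta$.
\end{lemma}
\begin{proof}
    Lemma \ref{run_lemma} applies by \eqref{local_pole}, and it settles the cases $\alpha = 0$ and $\alpha = n$. Otherwise, the two runs give bases of $p_P V(\alpha-1)$ and $p_{P'} V(n-\alpha-1)$, where
    \[
        P = (T_0(\alpha),\ldots,T_0(d)), \qquad P' = (T_n(1),\ldots,T_n(\alpha)).
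    \]
    We have $T_0(d) < T_n(1)$ by \eqref{monotone}, and also $T_n(\alpha) < T_0(\alpha)+2\pi$. So $p_P$ and $p_{P'}$ are coprime. Their product has degree $n > d$, and hence the two spaces meet only in $0$.
\end{proof}

The second lemma says that a vanishing minor survives when a row is pulled back. It is here that the local poles are used.

\begin{lemma}\label{propagate_lemma}
    Fix $\theta \in \Theta$ at which all minors of all patterns are nonnegative. If a pattern $\bT$ has $\tau_\alpha = 0$ and $\tau_i,\tau_{i+1} > 0$, then $\tau_\alpha(\sigma_i\bT) = 0$.
\end{lemma}
\begin{proof}
    Note that $\alpha \notin \{i,i+1\}$. Let $B(f,g)$ be the determinant $\tau_\alpha$ with $p_i,p_{i+1}$ replaced by $f,g$, and let $Q(g) := B(p_i,g)$. Then $Q(p_i) = Q(p_{i+1}) = 0$. Set $\kappa := \tau_i/\tau_{i+1} > 0$. Since $\tau_\alpha = 0$, relation \eqref{cramer} puts $p_{i+1} - \kappa p_i$ in the span of the $p_k$ with $k \notin \{i,i+1,\alpha\}$. Therefore
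    \[
        B(f,p_{i+1}) = \kappa B(f,p_i) = -\kappa\, Q(f) \qquad \text{for all } f \in V(d).
    \]

    Let $a := T_i(1)$ and $b := T_{i+1}(d)$, and let $S \subset T_i \cup T_{i+1}$ lie between these two rows. By \eqref{replace}, both $B(\ell_a p_S,p_{i+1})$ and $B(p_i,\ell_b p_S)$ are minors of patterns. It follows that
    \[
        Q(\ell_a p_S) \leq 0 \leq Q(\ell_b p_S).
    \]
    Using \eqref{local_pole}, choose $\zeta$ with $b < \zeta < a+2\pi$. Then \eqref{three_term} gives
    \[
        [a,b]\,Q(\ell_\zeta p_S) = [a,\zeta]\,Q(\ell_b p_S) - [b,\zeta]\,Q(\ell_a p_S) \;\geq\; [a,\zeta]\,Q(\ell_b p_S) \;\geq\; 0.
    \]
    On the other hand, applying $Q$ to the Bezoutian lemma gives $\sum_k w_k Q(\ell_\zeta p_{S_k}) = 0$. So every term of this sum is zero, and in particular $Q(\ell_b p_{S_1}) = 0$. This last quantity is $\tau_\alpha(\sigma_i\bT)$.
\end{proof}

Lemma \ref{propagate_lemma} requires two minors to be nonzero. The third lemma shows that the relevant coincidences occur in codimension two, so that the deformation can avoid them.

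We give $\Theta$ the coordinates $\tan(\theta_a/8)$. In these coordinates $\Theta$ is semialgebraic, and the coefficients of $\ell_{\theta_a}$ are rational functions. We use two standard facts. A semialgebraic map with finite fibers does not lower dimension \cite[\S2.8]{BCR}. Also, a semialgebraic set of dimension at most $K-2$ is a finite union of submanifolds of codimension at least two \cite[\S2.9]{BCR}, so its complement in a connected open subset of $\R^K$ is connected and dense.

\begin{lemma}\label{codim_lemma}
    Fix $1 \leq i < \beta \leq n$ and a pattern $\bT$ in which $T_0,\ldots,T_i$ is a run. Let $E(\bT,i,\beta)$ be the set of $\theta \in \Theta$ at which:
    \begin{enumerate}[label=(\roman*)]
        \item $\tau_i = \tau_\beta = 0$;
        \item $p_0,\ldots,p_n$ span $V(d)$;
        \item $p_{i+1},\ldots,p_n$ are linearly independent.
    \end{enumerate}
    Then $E(\bT,i,\beta)$ is semialgebraic of dimension at most $K-2$.
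\end{lemma}
\begin{proof}
    The three conditions are semialgebraic. Let $e$ be the smallest label in $T_{i-1}$; it occurs in no later row. Let $P := T_0 \cap \cdots \cap T_i$. By Lemma \ref{run_lemma}, the forms $p_0,\ldots,p_i$ are a basis of $p_P V(i)$, and $p_0,\ldots,p_{i-1}$ are a basis of $\ell_{\theta_e} p_P V(i-1)$. With $J := \{i+1,\ldots,n\} \setminus \{\beta\}$, consider
    \[
        \Phi : V(i) \oplus \R^J \to V(d), \qquad (g,c) \mapsto p_P\, g + \sum_{k \in J} c_k p_k.
    \]
    This is a map between $n$-dimensional spaces, and it does not depend on $\theta_e$. Its image is the span of the $p_k$ with $k \neq \beta$. By \eqref{start}, $\det\Phi$ is therefore a nonzero rational function of the other $K-1$ coordinates. It vanishes on $E(\bT,i,\beta)$, so forgetting $\theta_e$ maps $E(\bT,i,\beta)$ into a set of dimension at most $K-2$.

    It remains to see that the fibers are finite. At a point of $E(\bT,i,\beta)$, conditions (i) and (ii) show that $\ker\Phi$ is a line. The relation \eqref{cramer} is nontrivial by (ii). It involves neither $p_i$ nor $p_\beta$ by (i), and so it involves one of $p_0,\ldots,p_{i-1}$ by (iii). Hence $\ker\Phi$ is spanned by a vector $(g,c)$ in which $g$ is a nonzero multiple of $\ell_{\theta_e}$. The other coordinates determine $g$ up to a scalar, and this leaves finitely many possibilities for $\theta_e$.
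\end{proof}

\subsection{Deriving Positivity}

Let $\Theta'$ be what remains of $\Theta$ after the finitely many sets $E(\bT,i,\beta)$ are removed. By Lemma \ref{codim_lemma}, it is connected and dense in $\Theta$.

\begin{proposition}\label{weak_strict_prop}
    If all minors of all patterns are nonnegative at $\theta \in \Theta'$, then they are all positive at $\theta$.
\end{proposition}
\begin{proof}
    Call a pattern \emph{singular} if one of its minors vanishes at $\theta$, and suppose there is such a pattern. Let $i$ be the largest integer for which $T_0,\ldots,T_i$ is a run in some singular pattern, and call these singular patterns \emph{extremal}. By Lemma \ref{two_runs_lemma}, $i < n$. We claim that every extremal pattern $\bT$ satisfies
    \begin{equation}\label{claim}
        \tau_i = 0, \qquad \text{and} \qquad \tau_\beta > 0 \quad \text{for all } \beta > i.
    \end{equation}

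    First, $p_{i+1},\ldots,p_n$ are independent. If not, push forward $T_i, T_{i-1},\ldots,T_0$, in this order. The rows $T_{i+1},\ldots,T_n$ are untouched, so the new pattern has $\tau_0 = 0$. Its rows $0,\ldots,i+1$ form a run, contrary to the choice of $i$.

    Next, $\sigma_i\bT$ is not singular, again by the choice of $i$. It differs from $\bT$ only in row $i+1$, so $\tau_{i+1}(\bT) = \tau_{i+1}(\sigma_i\bT) > 0$. In particular, $p_0,\ldots,p_n$ span $V(d)$. If $\tau_i$ were also positive, Lemma \ref{propagate_lemma} would make $\sigma_i\bT$ singular. So $\tau_i = 0$, and the previous paragraph then forces $i \geq 1$.

    Finally, if $\tau_\beta = 0$ for some $\beta > i$, then $\theta \in E(\bT,i,\beta)$, which we have excluded. This proves \eqref{claim}.

    Now let $\bT$ be extremal and let $i < j < n$. By \eqref{claim} and Lemma \ref{propagate_lemma}, we have $\tau_i(\sigma_j\bT) = 0$. Since $\sigma_j$ leaves $T_0,\ldots,T_i$ alone, $\sigma_j\bT$ is again extremal. Apply $\sigma_{i+1},\ldots,\sigma_{n-1}$ in turn. We reach a pattern with $\tau_i = 0$ in which the rows before $T_i$ form a run, and so do the rows after $T_i$. This contradicts Lemma \ref{two_runs_lemma}.
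\end{proof}

\begin{proof}[Proof of Theorem \ref{circle_thm}]
    Let $G$ be the set of points of $\Theta'$ at which all minors of all patterns are positive. It is open in $\Theta'$ because there are finitely many patterns. It is closed in $\Theta'$ by Proposition \ref{weak_strict_prop}, and it is nonempty by \eqref{start} and the density of $\Theta'$. So $G = \Theta'$. By density, all minors of all patterns are nonnegative throughout $\Theta$. The pattern $(T_0^*,\ldots,T_n^*)$ at $\theta^*$ is the chain we began with.
\end{proof}

\section{The Cyclic Grace Theorem}\label{grace_sect}

Applied to the rows $T_0,\ldots,T_n$ of an array, Theorem \ref{circle_thm} gives $\Delta \geq 0$. In this section we use its other minors to obtain the sharp bound.

\begin{theorem}\label{grace_thm}
    Every array satisfies $\Delta(t) \geq N(t) \geq 0$. Every interior array satisfies $\Delta(t) > N(t)$.
\end{theorem}

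\subsection{Mixed Derivatives}

We begin with a remark which turns weak inequalities into strict ones.

\begin{lemma}\label{strict_lemma}
    Let $F$ be a real multilinear function of the linear forms $\ell_{s_1},\ldots,\ell_{s_M}$, not identically zero. If $F \geq 0$ on an open set of $(s_1,\ldots,s_M) \in \R^M$, then $F > 0$ there.
\end{lemma}
\begin{proof}
    In each single variable, $F$ has the form $A\cos\frac{s}{2} + B\sin\frac{s}{2}$. Such a function changes sign at each of its zeros unless it vanishes identically. So if $F$ had a zero in the open set, then moving one coordinate at a time would show that $F$ vanishes on a small box. Being analytic, it would vanish everywhere.
\end{proof}

The function $\Delta$ is multilinear in this sense, and it is not identically zero by Example \ref{constant_ex}. So $\Delta > 0$ on interior arrays.

\begin{proposition}\label{mixed_prop}
    Let $u$ and $v$ be entries in rows $a$ and $b$ of an interior array, where $a < b < a+n$. Then $\partial_u\partial_v \log\Delta \geq 0$.
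\end{proposition}
\begin{proof}
    Expand $\partial_u p_a = \sum_k A_k p_k$ and $\partial_v p_b = \sum_k B_k p_k$ in the basis $p_a,\ldots,p_{a+d}$. Then $\partial_u\Delta = A_a\Delta$, $\partial_v\Delta = B_b\Delta$, and $\partial_u\partial_v\Delta = (A_aB_b - A_bB_a)\Delta$. Therefore
    \[
        \partial_u\partial_v\log\Delta = -A_bB_a.
    \]

    Let $T_a^\epsilon$ be the row $T_a$ with $u$ increased by a small $\epsilon \geq 0$. Since the array is interior, $T_a^\epsilon \prec T_{a+1} \prec \cdots \prec T_{a+n}$ is a chain, and $T_{a+n} \leq T_a^\epsilon + 2\pi$. By Theorem \ref{circle_thm}, its minor omitting $T_b$ is nonnegative. This minor vanishes at $\epsilon = 0$, because $p_{a+n} = (-1)^d p_a$. So its derivative at $\epsilon = 0$ is nonnegative:
    \[
        0 \leq A_b \det\big(p_b,\,p_{a+1},\ldots,p_{b-1},\,p_{b+1},\ldots,p_{a+d},\,(-1)^d p_a\big) = (-1)^{b-a-1}A_b\,\Delta.
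    \]

    Now repeat the argument with $(v,b,a+n)$ in place of $(u,a,b)$. In the basis $p_b,\ldots,p_{b+d}$, the coefficient of $p_{a+n}$ in $\partial_v p_b$ is $(-1)^d B_a$. We obtain
    \[
        0 \leq (-1)^{a+n-b-1}(-1)^d B_a = (-1)^{b-a}B_a.
    \]
    Hence $A_bB_a \leq 0$.
\end{proof}

\begin{corollary}\label{four_cor}
    Suppose $t$, $t-f$, $t-g$, and $t-f-g$ are arrays, where $f$ and $g$ have nonnegative entries and are supported on disjoint sets of rows. Then
    \[
        \Delta(t)\,\Delta(t-f-g) \geq \Delta(t-f)\,\Delta(t-g).
    \]
\end{corollary}
\begin{proof}
    By continuity, we may replace each of the four arrays $s$ by $(1-\epsilon)s + \epsilon t^\circ$, where $t^\circ$ is a fixed interior array. Then $t - \lambda f - \mu g$ is interior for all $\lambda,\mu \in [0,1]$. Proposition \ref{mixed_prop} gives $\partial_\lambda\partial_\mu \log\Delta(t-\lambda f-\mu g) \geq 0$, and we integrate this over the unit square.
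\end{proof}

\subsection{Leveling the Columns}

Our plan is to lower the entries of an array, without increasing $\Delta/N$, until we reach the following case of equality.

\begin{lemma}\label{level_lemma}
    If an array satisfies $t_{ij} = t_{1j}$ for all $1 \leq i < j \leq n$, then $\Delta(t) = N(t)$.
\end{lemma}
\begin{proof}
    For $q_1,\ldots,q_m \in V(m-1)$ and a row $R$ of size $m$, we have
    \[
        \det(\ell_s q_1,\ldots,\ell_s q_m,p_R) = \det(q_1,\ldots,q_m)\prod_{k=1}^m [s,R(k)].
    \]
    By invariance it is enough to check this for $s = 0$. There $\ell_s = x$, and the product is the coefficient of $y^m$ in $p_R$.

    The forms $p_1,\ldots,p_{n-1}$ share the factor $\ell_{t_{1n}}$. So the identity extracts $\prod_{i<n}[t_{in},t_{n,i+n}]$ from $\Delta(t)$, and leaves the determinant with row $n$ and column $n$ deleted. Doing the same with the indices $n-1,\ldots,2$ produces all the factors of $N(t)$.
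\end{proof}

The largest entry of column $j$ is $t_{j-1,j}$. Our basic move takes a block of equal entries ending there, and lowers it to the next value in the column.

\begin{lemma}[Lowering Lemma]\label{lower_lemma}
    Let $t$ be a strict array, and let $1 \leq h$ and $h+2 \leq j \leq n$. Suppose $t_{h+1,j} = \cdots = t_{j-1,j} =: s$, and let $t'$ be obtained by replacing these entries with $s' := t_{hj}$. If $t'$ is a strict array, then
    \[
        \frac{\Delta(t)}{N(t)} \geq \frac{\Delta(t')}{N(t')}.
    \]
\end{lemma}
\begin{proof}
    Let $m := j-1-h$, and let $Z := \{t_{j,i+n} : h < i < j\}$ be the set of the last $m$ entries of $T_j$. These are the entries paired in $N$ with the ones being lowered, so
    \[
        \rho := \frac{N(t')}{N(t)} = \prod_{z \in Z}\frac{[s',z]}{[s,z]}.
    \]

    Pull back the rows $T_{j+1},\ldots,T_{h+n}$, in this order, in both $t$ and $t'$. By \eqref{replace}, this only lowers entries, and it yields strict arrays $\hat t$ and $\hat t'$. The rows $T_j,\ldots,T_{h+n}$ are the same in $t$ and $t'$, so $g := t - \hat t$ equals $t' - \hat t'$. Modulo $n$, the family $g$ is supported on rows $j+1,\ldots,h+n$, while $f := t-t'$ is supported on rows $h+1,\ldots,j-1$. Corollary \ref{four_cor} gives
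    \begin{equation}\label{four_term}
        \Delta(t)\,\Delta(\hat t') \geq \Delta(t')\,\Delta(\hat t).
    \end{equation}

    We compute $\Delta(\hat t)$ and $\Delta(\hat t')$ from rows $h+1,\ldots,h+n$. In both arrays the last $n-m$ of these rows form the same run. Lemma \ref{run_lemma} applies by \eqref{opposite}, so this run gives a basis of $p_Z V(n-m-1)$. That space is the kernel of evaluation at the $m$ points of $Z$. Thus there is a constant $c$, depending only on the run, such that the determinant of any $q_1,\ldots,q_m \in V(d)$ followed by the run is $c\det(q_k(z))_{k,z}$.

    Passing from $\hat t$ to $\hat t'$ replaces one factor $\ell_s$ by $\ell_{s'}$ in each of the first $m$ forms. This multiplies column $z$ of the matrix $(q_k(z))$ by $[s',z]/[s,z]$. Therefore $\Delta(\hat t') = \rho\,\Delta(\hat t)$. If $\Delta(\hat t) \neq 0$, then it is positive, and \eqref{four_term} becomes $\rho\,\Delta(t) \geq \Delta(t')$. This is the desired inequality.

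    In general, replace $t$ by $(1-\epsilon)t + \epsilon w$, where $w_{kl} := 2\pi l/n$. The hypotheses are preserved for $0 \leq \epsilon \leq 1$. The rows of $w$ form a run, so $\hat w = w$, and $\Delta(w) \neq 0$ by Lemma \ref{run_lemma}. Thus $\Delta(\hat t)$ becomes an analytic function of $\epsilon$ which is nonzero at $\epsilon = 1$, and hence for all small $\epsilon > 0$. Letting $\epsilon \to 0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{grace_thm}]
    By continuity, it is enough to prove $\Delta \geq N$ for strict arrays. We treat the columns $j = 3,\ldots,n$ in increasing order. In column $j$, we apply the lowering lemma with $h = j-2,j-3,\ldots,1$. Each step creates the block of equal entries which the next step requires, and at the end $t_{ij} = t_{1j}$ for all $1 \leq i < j$.

    We must check that each step yields a strict array. Column $j$ stays weakly increasing, and a lowered entry stays below its right-hand neighbor. A lowered entry has a left-hand neighbor only if it lies in a row $i \leq j-2$. Column $j-1$ has already been leveled, so that neighbor is $t_{1,j-1}$, and $t_{1,j-1} < t_{1j} \leq t_{hj}$.

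    The ratio $\Delta/N$ never increases during this process, and its final value is $1$ by Lemma \ref{level_lemma}. So $\Delta \geq N$.

    Finally, $\Delta - N$ is multilinear in the forms $\ell_{t_{ij}}$ of rows $1,\ldots,n$. For constant rows, Example \ref{constant_ex} gives $\Delta = N\prod_k\binom{d}{k}$, so $\Delta - N$ is not identically zero. By Lemma \ref{strict_lemma}, it is positive on interior arrays.
\end{proof}

In terms of apolarity, we get an exact criterion.

\begin{corollary}
    For an array $t$, the following are equivalent.
    \begin{enumerate}[label=(\roman*)]
        \item No nonzero form of degree $n-1$ is apolar to all of $p_1,\ldots,p_n$.
        \item $t_{ij} < t_{j,i+n}$ for all $i < j < i+n$.
    \end{enumerate}
\end{corollary}
\begin{proof}
    $(ii) \Rightarrow (i)$. Applied to $(i,j)$ and to $(j,i+n)$, condition (ii) makes both inequalities in \eqref{opposite} strict. So $\Delta(t) \geq N(t) > 0$.

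    $(i) \Rightarrow (ii)$. Suppose $t_{ij} = t_{j,i+n} = s$, and let $r := j-i$. By \eqref{monotone}, every entry in rows $i,\ldots,j$ and columns $j,\ldots,i+n$ equals $s$. So the $r+1$ forms $p_i,\ldots,p_j$ lie in the $r$-dimensional space $\ell_s^{n-r}V(r-1)$, and $\Delta(t) = 0$.
\end{proof}

\section{Convex Polygons}\label{convex_sect}

It remains to see that a convex polygon gives rise to an array. We place a Euclidean polygon in the horizontal plane, and a hyperbolic one in the equatorial disc of the Klein ball, where geodesics are straight chords. In either case the rays end on the equator of the sphere at infinity. We record a point of the equator by its angle.

\begin{lemma}\label{polygon_lemma}
    Let $\bx_1,\ldots,\bx_n$ be the vertices of a strictly convex polygon in counterclockwise order, and set $\bx_{i+n} := \bx_i$. There is an interior array $t$ such that the ray from $\bx_i$ through $\bx_j$ ends at angle $t_{ij}$, for all $i < j < i+n$.
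\end{lemma}
\begin{proof}
    We start with the Euclidean case. Choose direction angles $\varphi_i$ of the edges $\bx_{i+1}-\bx_i$ which increase with $i$ and satisfy $\varphi_{i+n} = \varphi_i + 2\pi$. The vector $\bx_j - \bx_i$ lies in the interior angle at $\bx_i$, so it has a unique direction angle $\varphi_{ij} \in [\varphi_i,\varphi_{i-1}+\pi]$. By strict convexity, $\varphi_{ij}$ is strictly increasing in $j$.

    The difference $\varphi_{j,i+n} - \varphi_{ij}$ is an odd multiple of $\pi$, and
    \[
        -\pi < \varphi_j - \varphi_{i-1} - \pi \leq \varphi_{j,i+n} - \varphi_{ij} \leq \varphi_{j-1} + \pi - \varphi_i < 3\pi.
    \]
    So $\varphi_{ij} = \varphi_{j,i+n} - \pi$, which is strictly increasing in $i$. We take $t_{ij} := \varphi_{ij}$.

    In the hyperbolic case, the polygon is also a Euclidean convex polygon in the open unit disc, and we define $\varphi_{ij}$ as before. Let $\nu(\varphi) := (-\sin\varphi,\cos\varphi)$. The ray from $\bx$ in the direction $\varphi$ meets the unit circle at the angle
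    \[
        \omega(\bx,\varphi) := \varphi + \arcsin\big(\bx \cdot \nu(\varphi)\big).
    \]
    Since $|\bx| < 1$, this is strictly increasing in $\varphi$. Since $\bx_j - \bx_i$ is orthogonal to $\nu(\varphi_{ij})$, we may define
    \[
        t_{ij} := \omega(\bx_i,\varphi_{ij}) = \omega(\bx_j,\varphi_{ij}).
    \]
    The first expression is strictly increasing in $j$, and the second is strictly increasing in $i$. Periodicity is inherited from $\varphi_{ij}$.
\end{proof}

\begin{theorem}\label{convex_thm}
    Let $\bx_1,\ldots,\bx_n$ be coplanar points in convex position in Euclidean or hyperbolic three-space. Then $D(\bx_1,\ldots,\bx_n)$ is real and at least $1$. If $n \geq 3$ and no three of the points are collinear, then it is greater than $1$.
\end{theorem}
\begin{proof}
    For $n \leq 2$ we have $D = 1$, so let $n \geq 3$. The numerator and denominator of \eqref{D_def} acquire the same factor when we rescale a form $u_{ij}$, relabel the points, or make a complex linear substitution in $x,y$. So we may position the plane as above, label the points as we like, and apply any M\"obius transformation to the sphere at infinity.

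    Suppose no three points are collinear, and let $t$ be the array of Lemma \ref{polygon_lemma}. The map sending $e^{\sqrt{-1}\,\theta}$ to the root $x/y = -\tan\frac{\theta}{2}$ of $\ell_\theta$ is a M\"obius transformation. We may therefore take $u_{ij} = \ell_{t_{ij}}$ and $u_{ji} = \ell_{t_{j,i+n}}$ for $1 \leq i < j \leq n$. Then $D = \Delta(t)/N(t)$, which exceeds $1$ by Theorem \ref{grace_thm}.

    In general, the points lie on the boundary of a planar convex body. Approximating this body by strictly convex ones exhibits the configuration as a limit of strictly convex polygons. The result follows because $D$ is continuous on configurations of distinct points.
\end{proof}

We close with the case of inscribed polygons, where the statement is completely explicit.

\begin{example}
    Let $0 < \psi_1 < \cdots < \psi_n \leq 2\pi$ and $a_r := e^{\sqrt{-1}\,\psi_r/2}$, and define
    \[
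        g_r(z) := \prod_{s<r}(z + a_ra_s)\prod_{s>r}(z - a_ra_s).
    \]
    Mazur and Petrenko \cite[\S2]{MP} observed that Atiyah's conjecture for the points $a_1^2,\ldots,a_n^2$ of the unit circle is equivalent to the independence of $g_1,\ldots,g_n$, and they verified it for equally spaced points. Indeed, after a quarter turn, the direction from $a_r^2$ to $a_s^2$ is $a_ra_s$ for $r < s$ and $-a_ra_s$ for $r > s$. With these linear factors, each term of the denominator of \eqref{D_def} has modulus $2$. Theorem \ref{convex_thm} thus gives
    \[
        |\det(g_1,\ldots,g_n)| > 2^{n(n-1)/2}
    \]
    for every $n \geq 3$ and every choice of the angles.
\end{example}

\end{document}
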